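# Liouville Conformal Field Theories in a Large Number of Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the three-point structure constants of $d$-dimensional Liouville conformal field theory at large $d$, odd or even, for every fixed coupling $0<b<1$. The result is an elementary function of the three charges, and its relative error tends to zero. We prove it for the path integral in the Seiberg region, apart from a layer of width at most $b/4$ at its edge. We also prove it, independently, for Coulomb gas integrals with arbitrarily many screening charges. It corrects the proposed higher-dimensional analogue of the DOZZ formula, from which it differs by factors exponential in $d$.

## I. Introduction

Two-dimensional Liouville conformal field theory (CFT) has explicit structure constants, given by the DOZZ formula [1,2], which is now a theorem [3]. The theory was extended to even dimensions in [4] and to odd dimensions, where it is nonlocal, in [5]. Its path integral can be defined using Gaussian multiplicative chaos [6–8], and a semi-classical limit on even-dimensional manifolds was established in [9].

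Much less is known about the structure constants for $d>2$. There is a semi-classical formula for light operators, which contains an undetermined function of the coupling [4,5]. There is also a proposed exact formula in terms of double Gamma functions [5,10]. It rests on an identity between Coulomb gas integrals that was inferred from reflection symmetry and not proved.

In this work we derive the structure constants at finite coupling, using $1/d$ as the small parameter. The action is

$$S_L=\frac{d}{2\Omega_d(d-1)!}\int_{S^d}\sqrt g\,\big(\phi\mathcal P_g\phi+2Q\mathcal Q_g\phi\big)+\mu\int_{S^d}\sqrt g\,e^{db\phi},\qquad Q=b+\frac1b, \tag{1}$$

where $\mathcal P_g$ is the GJMS operator, $\mathcal Q_g$ is the $\mathcal Q$-curvature and $\Omega_d$ is the volume of $S^d$. The operator $V_\alpha=e^{d\alpha\phi}$ has dimension $\Delta_\alpha=d\alpha(Q-\alpha)$. With $\bar\alpha=\alpha_1+\alpha_2+\alpha_3$, we write the structure constants as

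$$C(\alpha_1,\alpha_2,\alpha_3)=\frac{\Gamma(-s)\mu^s}{db}\,I_d,\qquad s=\frac{Q-\bar\alpha}{b}. \tag{2}$$

The path integral converges in the Seiberg region $\bar\alpha>Q$, $\alpha_k<Q/2$. When $s=n$ is a positive integer, $I_d$ is instead the Coulomb gas integral

$$I_d=\int\prod_{i=1}^n d^dy_i\,|y_i|^{-2db\alpha_1}|y_i-\hat e|^{-2db\alpha_2}\prod_{i<j}|y_i-y_j|^{-2db^2},\qquad|\hat e|=1. \tag{3}$$

Define

$$a_k=b\alpha_k,\quad \sigma=\sum_ka_k,\quad \Sigma=\sigma-b^2,\quad \nu=\frac{\prod_k(\sigma-2a_k)}{4a_1a_2a_3},\quad D=1-\Sigma+\nu\Sigma^2. \tag{4}$$

**Theorem.** *Fix $0<b<1$ and real charges that satisfy one of the following conditions:*

*(a) $\bar\alpha>Q$ and $\alpha_k<\frac1{2b}+\frac1{2(\bar\alpha-b)}$ for all $k$;*

*(b) $s=n$ is a positive integer, $nb^2<1$, and $2\alpha_k<\bar\alpha$ for all $k$.*

*Then, as $d\to\infty$,*

$$I_d=\big(1+o(1)\big)\,\frac{(1-b^2)^{\frac{s(3-s)}4}\,D^{\frac{1-s}2}}{\sqrt{\nu\Sigma}}\;\Omega_d^{\,s}\left[2^{s(\sigma-1)}\,\Sigma^{(s-1)\Sigma}\prod_{k=1}^3\frac{(\sigma-2a_k)^{s(\sigma-2a_k)}}{(2a_k)^{2sa_k}}\right]^{d/2}. \tag{5}$$

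Condition (a) holds whenever $\bar\alpha>Q$ and $\alpha_k\le Q/2-b/4$, since then $\bar\alpha-b<2/b$. Some restriction near $\alpha_k=Q/2$ is necessary, as we explain in section IV. The result is asymptotic, and we do not obtain a closed formula at fixed $d$.

The derivation treats the theory as a spherical spin glass. Logarithmically correlated potentials in high dimensions were studied by the replica method, at leading exponential order, in [11]. Conditioning on a critical point by the Kac–Rice formula is a known spin glass technique [12], and so is the log-normal law of the partition function [13]. Here conformal symmetry makes this conditioning explicit, and a Poincaré inequality shows that it captures the whole path integral.

The paper is organized as follows. In section II we analyze the saddle point that governs the large $d$ limit. In section III we define the correlation functions, prove case (a), and compare with earlier formulas. The appendices contain the estimates and the proof of case (b).

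## II. Classical Aspects at Large $d$

We use the abbreviations

$$h=\frac d2,\quad N=d+1,\quad \kappa=db^2,\quad T=1+b^2,\quad q_0=\frac{b^2}\sigma,\quad\theta=\frac\sigma\Sigma=\frac1{1-q_0}.$$

Note that $sb^2=T-\sigma$ and $s\sigma-1=(s-1)\Sigma$. Condition (a) reads $\sigma>T$ and $2a_k<\theta$, and it implies $\theta<T$. In both cases of the theorem, the $a_k$ are the sides of a non-degenerate triangle. The symbol $\sim$ means that the ratio tends to one.

### A. Conformal Symmetry

We regard $S^d$ as the boundary of the unit ball in $\mathbb R^N$. For $|m|<1$ let

$$\psi_m(x)=\frac{m+x_\parallel+\sqrt{1-|m|^2}\,x_\perp}{1+m\cdot x},$$

where $x$ is decomposed relative to $m$. This map preserves the closed ball and acts conformally on $S^d$. Its inverse is $\psi_{-m}$, its Jacobian at the origin is $(1-|m|^2)^{h+1}$, and

$$1-\psi_m(x)\cdot\psi_m(y)=\frac{(1-|m|^2)(1-x\cdot y)}{(1+m\cdot x)(1+m\cdot y)}. \tag{6}$$

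We place the operators at unit vectors $x_k$ with $\sum_ka_kx_k=0$. These span a plane, and

$$|x_1-x_2|^2=\frac{\sigma(\sigma-2a_3)}{a_1a_2}, \tag{7}$$

with similar formulas for the other pairs. On this plane $\hat A=\sum_ka_kx_kx_k^{\mathsf T}$ has trace $\sigma$ and, by Heron's formula, determinant $\sigma^2\nu$. Therefore

$$\det(\sigma-\hat A)=\sigma^2\nu,\qquad\det(1-\hat A/\theta)=D. \tag{8}$$

### B. The Saddle Point

For a point $m$ of the ball define

$$e_k=\psi_m^{-1}(x_k),\qquad v=\sum_ka_ke_k,\qquad A=\sum_ka_ke_ke_k^{\mathsf T}.$$

The path integral will reduce to an integral with the measure

$$dJ(m)=\frac{dm}{(1-|m|^2)^{h+1}}\prod_k\left(\frac{\sqrt{1-|m|^2}}{1-m\cdot x_k}\right)^{dsa_k}e^{-h|v|^2/b^2}. \tag{9}$$

Let $u$ be the projection of $m$ on the plane of the $x_k$, and define $\rho$ by $1-|m|^2=(1-|u|^2)(1-\rho)$. Equation (6) gives $|v|^2=\sigma^2\rho+(1-\rho)|\hat v(u)|^2$, where $\hat v(u)=-(\sigma-\hat A)u+O(|u|^2)$ is the value of $v$ at $m=u$. Integrating over the remaining angles, we get

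$$dJ=\frac{\Omega_{d-2}}2\,\frac{e^{h\Phi}\,du\,d\rho}{(1-|u|^2)^{3/2}\rho^{3/2}(1-\rho)},$$

$$\Phi=\log\rho+(s\sigma-1)\log(1-\rho)-\frac{|v|^2}{b^2}-2s\sum_ka_k\log\frac{1-u\cdot x_k}{\sqrt{1-|u|^2}}.$$

The point $(u,\rho)=(0,q_0)$ is critical. To second order,

$$\Phi=\log\frac{b^2\,\Sigma^{(s-1)\Sigma}}{e^{\sigma}\sigma^{s\sigma}}-\frac{\sigma^3(1-b^2)}{2b^4\Sigma}(\rho-q_0)^2-\frac1{b^2}\,u^{\mathsf T}(\sigma-\hat A)\Big(1-\frac{\hat A}\theta\Big)u+\cdots.$$

At this saddle, with $\hat n=-m/|m|$,

$$e_k=\sqrt{1-q_0}\,x_k+\sqrt{q_0}\,\hat n,\qquad A=b^2\hat n\hat n^{\mathsf T}+\hat A/\theta,\qquad\det(1-A)=(1-b^2)D. \tag{10}$$

Lemma 1 below gives $\|A\|<1$ in case (a), so the saddle is a non-degenerate local maximum. Let $U$ be the set of $m$ whose coordinates $(u,\rho)$ lie in a small fixed neighbourhood of it. Laplace's method and $\Omega_{d-2}\sim d\,\Omega_d/2\pi$ give

$$J(U)\sim\frac{\Omega_d}2\,b^Ne^{-h\sigma}\left(\frac{2\pi}{h(1-b^2)\Sigma\nu D}\right)^{1/2}\mathcal E,\qquad \mathcal E=\big[\Sigma^{(s-1)\Sigma}\sigma^{-s\sigma}\big]^h. \tag{11}$$

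### C. Stability

Let $\ell(t)=-\log(1-t)-t$. It is convex and non-negative for $t<1$, and $2\ell(t)/t^2=\int_0^1\frac{2w\,dw}{1-tw}$ is increasing. For $0\le r<1$ define

$$\Xi(r)=\max_{0\le q<1}\left[-T\log(1-q)-b^2q-\frac{q-r}{1-q}\right]. \tag{12}$$

The maximum is attained where $r=q(1-b^2+b^2q)$, and it equals $-T\log(1-q)-2b^2q$. The function $\Xi$ is increasing, with $\Xi(r)=r+O(r^2)$. The choices $q=0$ and $q=\sqrt r$ show that

$$\Xi(r)\ge r,\qquad\Xi(r)\ge T\ell(\sqrt r). \tag{13}$$

Appendix B shows that $h\Xi$ bounds from below the free energy cost of placing mass near the operators. The next inequality, proved in appendix A, says that this cost exceeds the gain.

**Lemma 1.** *In case (a) there is $\eta>0$ such that*

$$2\sum_ka_k\,\ell(z\cdot e_k)\le(1-\eta)\,\Xi(|z|^2),\qquad|z|<1. \tag{14}$$

*This holds for the vectors (10), and for all unit vectors whose Gram matrix is close enough to theirs.*

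Taking $z\to0$ gives $\|A\|\le1-\eta$.

## III. Quantum Liouville CFT at Large $d$

### A. Correlation Functions

Let $\xi_p\in(\mathbb R^N)^{\otimes p}$ have independent standard Gaussian entries, and set

$$H(x)=\sqrt\kappa\sum_{p\ge1}\frac{\langle\xi_p,x^{\otimes p}\rangle}{\sqrt p},\qquad\mathbb E\,H(x)H(y)=-\kappa\log(1-x\cdot y).$$

This field is smooth in the open ball. On $S^d$ it is the log-correlated field $db\phi$, up to its zero mode.

Let $\omega$ be the uniform probability measure on $S^d$. For $b<1$ the multiplicative chaos $M=e^{H-\frac12\mathbb EH^2}\omega$ exists and does not depend on the regularization [14,15]. Put

$$Z=\int f\,dM,\qquad f(x)=\prod_k(1-x\cdot x_k)^{-da_k}=e^{d\sum_ka_k\ell(x\cdot x_k)}\ge1.$$

Integration over the zero mode [5–7] gives the three-point function, which we take as its definition:

$$\frac{\Gamma(-s)\mu^s}{db}\prod_{j<k}|x_j-x_k|^{-2d\alpha_j\alpha_k}\;\big(2^{-d\sigma}\Omega_d\big)^s\,2^{-\kappa s(s-1)/2}\;\mathbb EZ^s.$$

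The powers of $2$ come from $|x-y|^2=2(1-x\cdot y)$. With them, $s=n$ reproduces (3) under stereographic projection.

Using $\Delta_1+\Delta_2-\Delta_3=2d\alpha_1\alpha_2+ds(\sigma-2a_3)$ and (7), we find

$$I_d=\Omega_d^{\,s}\left[2^{\sigma-1}\sigma^\sigma\prod_k\frac{(\sigma-2a_k)^{\sigma-2a_k}}{(2a_k)^{2a_k}}\right]^{hs}\mathbb EZ^s.$$

The theorem is thus equivalent to

$$\mathbb EZ^s\sim(1-b^2)^{s(3-s)/4}\,D^{(1-s)/2}\,(\nu\Sigma)^{-1/2}\,\mathcal E. \tag{15}$$

In subsections B–D we assume (a), so $s<0$. Appendices B and C show that, for large $d$, $Z$ is almost surely finite and has all negative moments.

### B. Fixing the Conformal Frame

We choose the conformal frame at a critical point of the random function

$$F(m)=H(m)+hT\log(1-|m|^2)-d\sum_ka_k\log(1-m\cdot x_k).$$

Fix $m$. By (6), the field $H^m=H\circ\psi_m-H(m)$ has the law of $H$, and its covariance with $H(m)$ is $\kappa\log(1+m\cdot x)$. Let $M^m$ be its chaos. Transforming the volume element and the normal ordering gives

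$$\psi_m^*M=e^{H(m)}\left(\frac{\sqrt{1-|m|^2}}{1+m\cdot x}\right)^{dT}M^m.$$

Set $\tilde H=H^m-s\kappa\log(1+m\cdot x)$ and $\tilde M=(1+m\cdot x)^{-s\kappa}M^m$. Using (6) again, we obtain

$$\begin{aligned}Z&=e^{F(m)}\int\prod_k(1-x\cdot e_k)^{-da_k}\,\tilde M(dx),\\ F(\psi_m(x))-F(m)&=\tilde H(x)+hT\log(1-|x|^2)-d\sum_ka_k\log(1-x\cdot e_k).\end{aligned} \tag{16}$$

By the Cameron–Martin theorem, after weighting by $e^{sF(m)}$ the pair $(\tilde H,\tilde M)$ has the law of $(H,M)$. The total weight $\mathbb Ee^{sF(m)}$ is the product over $k$ in (9).

Write $\tilde H=\sqrt\kappa\,\xi_1\cdot x+K$, where $K$ collects the terms of degree $p\ge2$. Let $M'$ be the chaos of $K$ and $W=\nabla^2K(0)$. The point $m$ is critical exactly when $\sqrt\kappa\,\xi_1=-dv$. In that case (16) becomes

$$Z=e^{F(m)-\kappa/2}Z_{\mathbf e},\qquad Z_{\mathbf e}=\int e^{d\sum_ka_k\ell(x\cdot e_k)}M'(dx),$$

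$$F(\psi_m(x))-F(m)=G_{\mathbf e}(x)\equiv K(x)+hT\log(1-|x|^2)+d\sum_ka_k\ell(x\cdot e_k),$$

where $\mathbf e=(e_1,e_2,e_3)$. Note that $-\nabla^2G_{\mathbf e}(0)=d\,(T-W/d-A)$.

Let $\mathcal N_U$ be the number of critical points of $F$ in $U$. The equation $\nabla F(m)=0$ determines the linear term of the original field $H$ as a smooth function of $m$ and the higher terms. The area formula for this change of variables is the Kac–Rice formula

$$\mathbb E[Z^s\mathcal N_U]=\int_Udm\;p_m(0)\,\mathbb E\big[\,|\det\nabla^2F(m)|\,Z^s\,\big|\,\nabla F(m)=0\big],$$

where $p_m$ is the density of $\nabla F(m)$. The conditioning only adds to $H$ a function continuous on the closed ball, so it preserves (16).

We evaluate the integrand in the frame $\psi_m$. This contributes the Jacobian $(1-|m|^2)^{-h-1}$ and the density $(2\pi\kappa)^{-N/2}e^{-h|v|^2/b^2}$. The result is the exact identity

$$\mathbb E[Z^s\mathcal N_U]=e^{h(\sigma-1)}\Big(\frac h{\pi b^2}\Big)^{N/2}\int_UdJ(m)\;\mathbb EX_{\mathbf e},\qquad X_{\mathbf e}=e^{-\kappa/2}\,\big|\det(T-W/d-A)\big|\,Z_{\mathbf e}^{\,s}. \tag{17}$$

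If only critical points with a given property are counted, its indicator multiplies $X_{\mathbf e}$.

### C. The Fluctuation Factor

Given constants $c_1>0$ and $0<r_1<1/2$, we call a critical point $m$ *regular* if it has two properties:

* **(R1)** $\nabla^2(F\circ\psi_m)\le-c_1d$ on $|x|\le r_1$.
* **(R2)** The probability measure $\psi_m^*(fM)/Z$ gives mass greater than $1/2$ to every slab $|x\cdot w|\le r_1/3$ with $|w|=1$.

In (17) these are conditions on $G_{\mathbf e}$ and on the normalized integrand of $Z_{\mathbf e}$.

There is at most one regular critical point. Suppose that $m$ and $m'=\psi_m(\tau w)$ are both regular, with $|w|=1$ and $\tau\ge0$. Up to a rotation, the two frames differ by $\psi_{\tau w}$. By (R2), some $x$ satisfies

$$|x\cdot w|\le\frac{r_1}3,\qquad\left|\frac{x\cdot w-\tau}{1-\tau\,x\cdot w}\right|\le\frac{r_1}3.$$

Hence $\tau<r_1$, and (R1) forces $\tau=0$.

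The following is proved in appendix C.

**Lemma 2.** *For large $d$, $\mathbb EX_{\mathbf e}^2$ is bounded uniformly in $d$ and $\mathbf e$. If the Gram matrix of $\mathbf e$ tends to that of (10) as $d\to\infty$, then*

$$\mathbb EX_{\mathbf e}\to\Lambda\equiv(1-b^2)^{\frac12+\frac{s(3-s)}4}D^{1-\frac s2}.$$

*For suitable fixed $c_1$ and $r_1$, the probability of (R1) and (R2) then tends to one.*

### D. Structure Constants

Let $U'$ be a fixed neighbourhood of the saddle with closure inside $U$. Consider two events:

* $\mathcal A$: $F$ has a regular critical point in $U'$.
* $\mathcal B$: $F$ has a critical point in $U$.

The normalized measure $dJ$ concentrates at the saddle on both $U$ and $U'$. Equation (17), Lemma 2 and the uniqueness of the regular point therefore give

$$\mathbb E[Z^s1_{\mathcal A}]\sim\mathbb E[Z^s\mathcal N_U]\sim e^{h(\sigma-1)}\Big(\frac h{\pi b^2}\Big)^{N/2}J(U)\,\Lambda. \tag{18}$$

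By (11) and $\Omega_d/2=\pi^{N/2}/\Gamma(h+\frac12)\sim\pi^{N/2}e^h/(\sqrt{2\pi}\,h^h)$, the last expression is asymptotic to the right side of (15).

It remains to show that no other configurations contribute. Let $\tilde{\mathbb P}$ be the probability measure proportional to $Z^s\,\mathbb P$. Since $1_{\mathcal A}\le1_{\mathcal B}\le\mathcal N_U$, equation (18) gives

$$\tilde{\mathbb P}(\mathcal B\setminus\mathcal A)=o(1)\,\tilde{\mathbb P}(\mathcal A). \tag{19}$$

**A neighbourhood of $\mathcal A$ lies in $\mathcal B$.** Take a configuration in $\mathcal A$ with regular point $m$, and shift the variables $(\xi_p)$ by a vector of Euclidean norm at most one. By Cauchy–Schwarz, $F(\psi_m(x))-F(m)$ changes by at most $(\operatorname{Var}H^m(x))^{1/2}\le2\sqrt d\,|x|$ for $|x|\le1/2$. Before the shift it is at most $-c_1d|x|^2/2$ for $|x|\le r_1$.

After the shift it is therefore still negative on the sphere $|x|=5/(c_1\sqrt d)$. So the shifted $F$ has a local maximum within distance $O(d^{-1/2})$ of $m$. For large $d$ this point lies in $U$.

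**The event $\mathcal B$ is typical.** By Hölder's inequality, $\log Z$ is convex in $(\xi_p)$. Since $s<0$, the measure $\tilde{\mathbb P}$ has a log-concave density relative to the standard Gaussian. The Brascamp–Lieb inequality [16] then gives

$$\widetilde{\operatorname{Var}}\,\chi\le\tilde{\mathbb E}\,|\nabla\chi|^2 \tag{20}$$

for bounded Lipschitz $\chi$. The passage to infinitely many variables is given in appendix C.

Take $\chi=\max(0,1-\operatorname{dist}(\cdot,\mathcal A))$. It equals one on $\mathcal A$ and zero outside $\mathcal B$. Its gradient has norm at most one and vanishes almost everywhere outside $\mathcal B\setminus\mathcal A$. Thus

$$\tilde{\mathbb P}(\mathcal A)\,\tilde{\mathbb P}(\mathcal B^c)\le\widetilde{\operatorname{Var}}\,\chi\le\tilde{\mathbb P}(\mathcal B\setminus\mathcal A).$$

Together with (19), this gives $\tilde{\mathbb P}(\mathcal B^c)\to0$ and then $\tilde{\mathbb P}(\mathcal A)\to1$. Equation (18) now yields (15), which proves case (a). Case (b) is proved in appendix D by a different method.

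### E. Comparison with the Product Formula

Formula (5) passes two exact checks.

* At $s=0$ we have $\Sigma=1$ and $D=\nu$, so its right side equals one.
* At $s=1$ it is the Stirling approximation of the star-triangle integral $\pi^h\prod_k\Gamma(h-2ha_k)/\Gamma(2ha_k)$.

For $n=2$, where $\sigma=1-b^2$, the formula of [5,10] asserts that (3) depends on the charges through

$$\prod_k\big[\gamma_h(2ha_k)\,\gamma_h(2ha_k+hb^2)\big]^{-1},\qquad\gamma_h(x)=\frac{\Gamma(x)}{\Gamma(h-x)}.$$

Let $\lambda(x)=x\log x$. By Stirling's formula, the logarithm of the ratio of this expression to (5) is $h\sum_k\Theta(2a_k)+o(h)$, plus terms independent of the charges, where

$$\Theta(x)=\lambda(1-x)-\lambda(\sigma-x)+\lambda(x)-\lambda(x+b^2).$$

We have

$$\Theta''(x)=\frac{b^2}{x(x+b^2)}-\frac{b^2}{(\sigma-x)(\sigma-x+b^2)},$$

which is negative at the symmetric point $x=2\sigma/3$. So $\sum_k\Theta(2a_k)$ is not constant at fixed $\sigma$. For every $b^2<1/2$, the product formula therefore misses (3) by a charge-dependent factor exponential in $d$.

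### F. Semi-Classical Approximation

Here we take $b\to0$ in the right side of (5), that is, after $d\to\infty$.

For heavy operators the $a_k$ are fixed. Condition (a) then covers the entire classical region $\sigma>1$, $a_k<1/2$. The logarithm of (5), multiplied by $b^2$, tends to

$$(1-\sigma)\left\{\log\Omega_d+h\Big[(\sigma-1)\log2+\lambda(\sigma)+\sum_k\big(\lambda(\sigma-2a_k)-\lambda(2a_k)\big)\Big]+\frac{1-\sigma}4-\frac12\log(1-\sigma+\nu\sigma^2)\right\}.$$

For light operators put $\alpha_k=b\beta_k$ and $\bar\beta=\sum_k\beta_k$, with $s$ an integer as in (b). Then $sb^2\to1$. Up to a constant and an exponential in $\bar\beta$, formula (5) becomes the Stirling approximation of

$$\Gamma\big(h(\bar\beta-1)\big)\prod_k\frac{\Gamma\big(h(\bar\beta-2\beta_k)\big)}{\Gamma(d\beta_k)}.$$

This agrees with the saddle point calculation of [4].

## IV. Discussion

We obtained the structure constants of Liouville CFT at large $d$ with their full dependence on the coupling and the charges, including the prefactor. Locality plays no role, so odd and even dimensions are treated alike.

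Within the Seiberg region, condition (a) was used only to prove (14). Formula (5) thus holds wherever in that region (14) is satisfied at the saddle. It cannot hold in the whole region. At $a_1=a_2=T/2$,

$$D=a_3\left[\frac{(1+a_3)^2(T-a_3)}{T^2}-1\right],$$

which is negative for small $a_3>0$. At nearby Seiberg charges the right side of (5) is then not real. We expect a different phase there, with broken replica symmetry, but we have not determined it.

We also expect (5) to hold for non-integer $s>0$ with $\Sigma>0$ and $2a_k<\sigma$. Our proof does not cover this range, because $\tilde{\mathbb P}$ need not be log-concave. The corrections in $1/d$ and the higher correlation functions are other open problems.

## Appendix A: The Stability Inequality

Let $a_*=\max_ka_k$. We first show that, for $y$ in the plane of the $x_k$ with $\tau=|y|<1$,

$$\sum_ka_k\,\ell(y\cdot x_k)\le-a_*\log(1-|y|^2). \tag{A1}$$

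The three numbers $a_k\,y\cdot x_k$ sum to zero. Hence their positive parts, and also their negative parts, add up to the largest of their absolute values, which is at most $a_*\tau$. Convexity gives $\ell(t)\le\big(t_+\ell(\tau)+t_-\ell(-\tau)\big)/\tau$ for $|t|\le\tau$. Since $\ell(\tau)+\ell(-\tau)=-\log(1-\tau^2)$, (A1) follows.

Now assume (a) and take the vectors (10). Since $\Xi$ is increasing, we may take $z$ in their span. Write $z\cdot e_k=\zeta+(1-\zeta)\,y\cdot x_k$ with $\zeta=\sqrt{q_0}\,z\cdot\hat n$. Then

$$r\equiv|z|^2=\frac{\zeta^2}{q_0}+\theta(1-\zeta)^2|y|^2,\qquad R\equiv(1-\zeta)^2(1-|y|^2)=\frac{1-r}\theta+\frac{(\zeta-q_0)^2}{q_0}>0.$$

By (A1),

$$2\sum_ka_k\ell(z\cdot e_k)\le2\sigma\ell(\zeta)-2a_*\log(1-|y|^2). \tag{A2}$$

We claim that $L\equiv2\sigma\ell(\zeta)-\theta\log(1-|y|^2)\le\Xi(r)$.

**Case $R>1$.** Here $\zeta<0$, so $2\sigma\ell(\zeta)\le\sigma\zeta^2\le\zeta^2/q_0$. Also $-\log(1-|y|^2)\le|y|^2/(1-|y|^2)\le(1-\zeta)^2|y|^2$. Thus $L\le r\le\Xi(r)$.

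**Case $R\le1$.** Choose $q=1-R$ in (12). Using $T-\theta=q_0(\sigma-\theta)$, we get

$$\Xi(r)-L\ge\frac{\theta(\zeta-q_0q)^2}{q_0(1-q)}+(\sigma-\theta)\big[q_0\ell(q)-2\ell(\zeta)\big].$$

We have $0<q_0(\sigma-\theta)<2-\theta=\theta(1-2q_0)$. Put $w=2\ell(q)/q^2\le1/(1-q)$. Since $R\le(1-\zeta)^2$ implies $\zeta\le q$, we also have $2\ell(\zeta)\le w\zeta^2$. Therefore

$$\Xi(r)-L\ge(\sigma-\theta)\,w\left[\frac{(\zeta-q_0q)^2}{1-2q_0}+\frac{(q_0q)^2}{2q_0}-\zeta^2\right]\ge0$$

by Cauchy–Schwarz. This proves the claim.

Next, (13) gives $2\sigma\ell(\zeta)\le2\sigma q_0\ell(|z|)\le(2b^2/T)\,\Xi(r)$. The right side of (A2) is a convex combination of $L$ and $2\sigma\ell(\zeta)$, with weight $2a_*/\theta<1$ on $L$. Since $2b^2<T$, we obtain (14) at the saddle.

Finally we perturb the $e_k$. For $|z|$ near one, at most one of the $z\cdot e_k$ is near one, so the left side of (14) is at most $2a_*\ell(|z|)+C$. This suffices by (13) and $2a_*<T$. For $|z|$ bounded away from one, the left side divided by $|z|^2$ is uniformly continuous in $\mathbf e$, and $\Xi(|z|^2)\ge|z|^2$. So (14) persists with a smaller $\eta$. ∎

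## Appendix B: A Bound on the Chaos Measure

The field $K$ has covariance $\kappa\ell(x\cdot y)$. Let $x_E$ denote the projection of $x$ on a three-dimensional subspace $E$.

**Lemma 3.** *Given $\epsilon,\eta\in(0,1)$, there are $\delta,c>0$ such that for large $d$*

$$\mathbb E\left(\int_{|x_E|\ge\epsilon}e^{h(1-\eta)\Xi(|x_E|^2)}M'(dx)\right)^\delta\le e^{-cd}.$$

The proof is a version of Guerra's replica symmetric bound [17]. It uses Kahane's inequality [14]: increasing the covariance pointwise decreases the expectation of a concave function of the chaos mass.

Fix $r\ge\epsilon^2$ and $\delta\le1/2$. Let $S_r=\{|x_E|^2\ge r\}$, and let $q$ be the maximizer in (12). Put

$$p=1-q,\qquad\beta^2=\kappa\ell'(q)=\frac{\kappa q}p,\qquad c_q=\kappa\big(q\ell'(q)-\ell(q)\big)=\beta^2+\kappa\log p\ge0.$$

Convexity of $\ell$ gives $\kappa\ell(t)+c_q\ge\beta^2t$. So we can compare $K$, plus an independent Gaussian constant of variance $c_q$, with the linear field $\beta\,\xi\cdot x$, where $\xi$ is a standard Gaussian vector. Applying the comparison to the smooth fields $K(\lambda x)$ and letting $\lambda\uparrow1$, we get

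$$e^{-\delta(1-\delta)c_q/2}\,\mathbb EM'(S_r)^\delta\le\mathbb E\left(\int_{S_r}e^{\beta\xi\cdot x-\beta^2/2}\,\omega(dx)\right)^\delta.$$

Write $\xi=(\xi_E,\xi')$ and $x=(x_E,x')$. The density of $x'\in\mathbb R^{d-2}$ is at most $C\,\Gamma(h+\frac12)\pi^{1-h}$. Bound the indicator of $S_r$ by $e^{h(1-r-|x'|^2)/p}$ and integrate over all $x'$. This gives

$$\int_{S_r}e^{\beta\xi\cdot x}\omega(dx)\le Ch\,p^{h-1}\exp\left(\beta|\xi_E|+h\frac{q-r}{1-q}+\frac{b^2q}2|\xi'|^2\right).$$

Moreover,

$$\mathbb Ee^{\delta\beta|\xi_E|}\le C(1+\beta^2)e^{\delta^2\beta^2/2},\qquad\mathbb Ee^{\delta b^2q|\xi'|^2/2}\le e^{h(\delta b^2q+\delta^2)}.$$

Collecting the factors,

$$\mathbb EM'(S_r)^\delta\le\frac{Cd^2}{p^2}\exp\big(-h\delta\,\Xi(r)+h\delta^2(1-\log p)\big).$$

We have $\Xi(r)\ge(1-b^2)|\log p|$ and $\Xi(r)\ge\epsilon^2$. For small $\delta$ and large $d$ the last bound is therefore at most $e^{-h\delta(1-\eta/2)\Xi(r)}$, uniformly in $r\ge\epsilon^2$.

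Divide the region of integration at the values $r_j$ defined by $\Xi(r_j)=\Xi(\epsilon^2)+j/h$. By subadditivity of $t^\delta$, the expectation in the lemma is at most $e\sum_{j\ge0}e^{-\delta\eta(h\Xi(\epsilon^2)+j)/2}$. ∎

Since $2a_k<T$, Lemma 3 and (13) also show that $Z<\infty$ almost surely.

## Appendix C: Fluctuations Around the Saddle Point

We prove Lemma 2 in steps 1–5 and justify (20) in step 6. Let $V=-\frac12\log(1-b^2)$.

**1. The determinant.** The matrix $W/d$ is a GOE matrix with off-diagonal variance $b^2/d$. Its norm tends to $2b<T$, and the Stieltjes transform of its limiting spectral law equals one at $T$. By rotation invariance, for deterministic unit vectors,

$$w^{\mathsf T}(T-W/d)^{-1}w'-w\cdot w'\to0$$

in probability. Let $A'\ge0$ be deterministic, of rank at most three, with $\|A'\|\le1-\eta'$. It follows that, with probability tending to one,

$$T-W/d-A'\ge\tfrac12\eta'(1-b)^2,\qquad\frac{\det(T-W/d-A')}{\det(T-W/d)}=\det(1-A')+o(1). \tag{C1}$$

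We use the central limit theorem of [18]. Let $X$ be a GOE matrix with off-diagonal variance $1/N$, and let $\varphi(2\cos t)=\sum_{k\ge0}\varphi_k\cos kt$ with $\varphi$ analytic near $[-2,2]$. Then $\operatorname{tr}\varphi(X)-N(\varphi_0-\varphi_2/2)$ converges to a Gaussian with mean $\frac12\sum_{k\ge1}\varphi_{2k}$ and variance $\frac12\sum_kk\varphi_k^2$.

For $\varphi(x)=\log(T-bx)$ we have $\varphi_0=0$ and $\varphi_k=-2b^k/k$. The factor $\sqrt{N/d}$ in $W/d=b\sqrt{N/d}\,X$ adds $-b^2/2$. So $\log\det(T-W/d)-\kappa/2$ converges to a Gaussian with mean $-V$ and variance $4V$.

Define

$$Y=\exp\Big(\frac\kappa4-V-\frac12\operatorname{tr}\mathsf L(W/d)\Big),\qquad\mathsf L(x)=\log\max\Big(|T-x|,\tfrac14(1-b^2)(1-b)^2\Big).$$

Then $\log Y$ converges to a Gaussian with mean $-V/2$ and variance $V$. It is also a Lipschitz function of $\xi_2$, with constant bounded in $d$. Gaussian concentration gives

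$$\mathbb EY^t\to e^{Vt(t-1)/2}\quad\text{for all real }t. \tag{C2}$$

Adding $A$ changes the eigenvalues by a total of $\operatorname{tr}A=\sigma$. Hence, for every $\mathbf e$,

$$e^{-\kappa/2}\,|\det(T-W/d-A)|\le CY^{-2}. \tag{C3}$$

**2. Bounded weights.** Let $\varphi(x)=\varphi_0(\sqrt d\,x_E)$, with $\varphi_0\ge0$ bounded and continuous. Let $\bar\varphi$ be the standard Gaussian mean of $\varphi_0$. We show that

$$M'(\varphi)-\bar\varphi\,Y\to0\quad\text{in probability}. \tag{C4}$$

Fix $\epsilon$ so small that $2b^2\ell(t)/t^2\le(1+b^2)/2$ for $|t|\le\epsilon$, and put $R(x)=M'\{y:|x\cdot y|>\epsilon\}$. Let $\mathbb P_x$ be the law of $K$ shifted by $\kappa\ell(x\cdot\,\cdot)$. The Cameron–Martin theorem gives

$$\mathbb E\int\Psi(x,K)\,M'(dx)=\int\mathbb E_x\Psi(x,K)\,\omega(dx).$$

Under $\mathbb P_x$, the variable $R(x)$ has the law of $\int_{|x\cdot y|>\epsilon}e^{\kappa\ell(x\cdot y)}M'(dy)$. Since $2b^2<T$, equation (13) and Lemma 3, applied to a subspace containing $x$, give $\mathbb P_x(R(x)>1/d)\to0$. So the measure $M''=1\{R(x)\le1/d\}\,M'$ satisfies $\mathbb E(M'-M'')(S^d)\to0$.

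Under $\omega\otimes\omega$, the vector $\sqrt d\,(x_E,y_E,x\cdot y)$ converges to a standard Gaussian vector. Our choice of $\epsilon$ ensures uniform integrability, so

$$\mathbb EM''(\varphi)^2\le\iint_{|x\cdot y|\le\epsilon}\varphi(x)\varphi(y)\,e^{\kappa\ell(x\cdot y)}\,d\omega\,d\omega+\frac{\|\varphi\|_\infty^2}d\;\longrightarrow\;\bar\varphi^2e^V.$$

Under $\mathbb P_x$, the matrix $W/d$ is shifted by $b^2xx^{\mathsf T}$. By (C1), this multiplies $Y$ by $e^V+o(1)$ in probability. Fatou's lemma gives $\liminf\mathbb E[M''(\varphi)Y]\ge\bar\varphi e^V$. Since $\mathbb EY^2\to e^V$, we conclude that $\mathbb E(M''(\varphi)-\bar\varphi Y)^2\to0$. This proves (C4).

**3. The mass $Z_{\mathbf e}$ and (R2).** Let $E$ be the span of the $e_k$. After a rotation, we may assume that $\mathbf e$ converges to (10). Split $Z_{\mathbf e}$ into three regions, with $\epsilon$ small and $L$ large.

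* The region $|x_E|\ge\epsilon$ contributes $o(1)$ in probability, by Lemmas 1 and 3.
* In the region $L/\sqrt d\le|x_E|\le\epsilon$, the weight is at most $e^{(1-\eta/2)h|x_E|^2}$. The mean contribution tends to zero as $L\to\infty$, uniformly for large $d$.
* In the region $|x_E|\le L/\sqrt d$, the weight is uniformly approximated by $e^{hx^{\mathsf T}Ax}$, and (C4) applies with a continuous cutoff.

Therefore

$$Z_{\mathbf e}-\det(1-A)^{-1/2}\,Y\to0\quad\text{in probability}. \tag{C5}$$

Let $\pi$ be the normalized integrand of $Z_{\mathbf e}$. The same splitting shows that, apart from a small mass, $\pi$ is bounded by $C_LM''/Z_{\mathbf e}$. Also $\mathbb E\,(M''\otimes M'')(|x\cdot y|>\epsilon)\le1/d$.

Since $\epsilon$ can be taken arbitrarily small, $\iint(x\cdot y)^2\,d\pi\,d\pi\to0$ in probability. This quantity is the squared Hilbert–Schmidt norm of $\int xx^{\mathsf T}d\pi$. Chebyshev's inequality now gives (R2) with probability tending to one, for any fixed $r_1$.

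**4. Negative moments.** We use Ehrhard's inequality [19], in the manner of [20]. For a convex function $\Psi$ of a Gaussian vector, $t\mapsto\mathsf N^{-1}(\mathbb P(\Psi\le t))$ is concave, where $\mathsf N$ is the normal distribution function. By truncating $K$ in the degree $p$ and passing to the limit, this applies to $\Psi=\log M'(S^d)$.

By (C4), this concave function converges at $t=0$ and $t=1$ to $(t+V/2)/\sqrt V$. For large $d$ and $t\le0$ it is therefore at most $C+t/(2\sqrt V)$. So all negative moments of $M'(S^d)$ are bounded uniformly in $d$.

Since $\ell\ge0$, we have $Z_{\mathbf e}\ge M'(S^d)$. Together with (C2) and (C3), this bounds $\mathbb EX_{\mathbf e}^2$. Equations (C1) and (C5) give

$$X_{\mathbf e}-(1-b^2)\det(1-A)^{1-s/2}\,Y^{s-2}\to0$$

in probability. By (10) and (C2),

$$\mathbb EX_{\mathbf e}\to(1-b^2)^{2-\frac s2-\frac{(s-2)(s-3)}4}D^{1-\frac s2}=\Lambda.$$

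**5. Property (R1).** By (C1), $-\nabla^2G_{\mathbf e}(0)\ge2c_1d$ with probability tending to one, for some fixed $c_1>0$.

The norm of $\xi_p$ as a multilinear form has mean at most $p\sqrt N$, by the Sudakov–Fernique inequality, and variance at most one. Hence, with probability tending to one,

$$\sup_{|x|\le1/2}\|\nabla^3G_{\mathbf e}(x)\|\le\sqrt\kappa\sum_{p\ge3}p^{5/2}2^{3-p}\|\xi_p\|+O(d)\le Cd.$$

So (R1) holds with $r_1=\min(1/4,c_1/C)$. ∎

**6. The Poincaré inequality.** Truncate $H$ at degree $n$ and $f$ at height $L$. The resulting $Z_{n,L}$ is a smooth log-convex function of finitely many variables, and the corresponding measure satisfies (20) by [16].

We have $Z_{n,L}\ge\mathbb E[M(S^d)\mid\xi_1,\dots,\xi_n]$ and $M(S^d)\ge e^{-\sqrt\kappa|\xi_1|-\kappa/2}M'(S^d)$. By Jensen's inequality and step 4, $Z_{n,L}^s$ is bounded in $L^2$. It therefore converges to $Z^s$ in $L^1$ as $n\to\infty$ and then $L\to\infty$. So (20) holds for bounded Lipschitz functions of finitely many $\xi_p$.

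A bounded measurable function that is Lipschitz along square-summable shifts has a bounded gradient, which vanishes almost everywhere on each level set. Its conditional expectations given $\xi_1,\dots,\xi_n$ converge to it together with their gradients [21]. This extends (20) to such functions. To make $\chi$ measurable, replace $\mathcal A$ by a $\sigma$-compact subset of the same probability.

## Appendix D: Coulomb Gas Integrals

Assume (b), so that $\sigma=1-(n-1)b^2$ and $\Sigma=1-nb^2>0$. We have

$$\mathbb EZ^n=\int\prod_if(y_i)\prod_{i<j}(1-y_i\cdot y_j)^{-\kappa}\;d\omega^{\otimes n}.$$

Let $u_i$ be the projection of $y_i$ on the plane of the $x_k$. Put $t_{ij}=y_i\cdot y_j$ and $P_{ij}=t_{ij}-u_i\cdot u_j$. The variables $u_i$ and $t_{ij}$, $i<j$, have joint density proportional to $(\det P)^{h-(n+2)/2}$ on the bounded domain $P>0$. The integrand is thus proportional to $(\det P)^{-(n+2)/2}e^{h\mathcal F}$, with

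$$\mathcal F=\log\det P-2b^2\sum_{i<j}\log(1-t_{ij})+2\sum_{i,k}a_k\ell(u_i\cdot x_k).$$

**The global maximum.** Let $w$ range over the basis vectors $\varepsilon_i$ of $\mathbb R^n$, with weight $c_w=\sigma$, and over the vectors $(\varepsilon_i-\varepsilon_j)/\sqrt2$, $i<j$, with weight $c_w=2b^2$. Use (A1) and $2(1-t_{ij})\ge P_{ii}+P_{jj}-2P_{ij}$. This gives

$$\mathcal F\le\log\det P-\sum_wc_w\log(w^{\mathsf T}Pw)+(\sigma-2a_*)\sum_i\log(1-|u_i|^2). \tag{D1}$$

The matrix $P_*=(1-q_0)I+q_0\mathbf1\mathbf1^{\mathsf T}$ satisfies

$$P_*^{-1}=\theta\,(I-b^2\mathbf1\mathbf1^{\mathsf T})=\sum_wc_w\frac{ww^{\mathsf T}}{w^{\mathsf T}P_*w}.$$

So the unit vectors $\hat w\propto P_*^{1/2}w$ obey $\sum_wc_w\hat w\hat w^{\mathsf T}=I$. For $\tilde P=P_*^{-1/2}PP_*^{-1/2}$, Jensen's inequality gives the Ball–Barthe bound [22]

$$\log\det\tilde P=\sum_wc_w\,\hat w^{\mathsf T}(\log\tilde P)\,\hat w\le\sum_wc_w\log(\hat w^{\mathsf T}\tilde P\hat w).$$

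Equality requires every $\hat w$ to be an eigenvector of $\tilde P$. The vectors $\hat\varepsilon_i$ span $\mathbb R^n$ and no two are orthogonal, so this forces $P\propto P_*$. Since $\sigma>2a_*$, (D1) shows that $\mathcal F$ has its unique maximum at $u=0$, $t=P_*$. There

$$\det P_*=\theta^{1-n}\sigma^{-1},\qquad e^{h\mathcal F}=\mathcal E.$$

The same argument, with $b^2$ and $a_*$ divided by a number $\lambda<1$ close to one, gives $\mathcal F\le C+(1-\lambda)\log\det P$. This controls the boundary of the domain, so Laplace's method applies.

**The Hessian.** Put $t=P_*+\delta$, where $\delta$ has zero diagonal. The quadratic part of $-\mathcal F$ is

$$\sum_{i,j}(P_*^{-1})_{ij}\,u_i\cdot u_j-\sum_iu_i^{\mathsf T}\hat Au_i+\theta^2\Big[(1-b^2)\sum_{i<j}\delta_{ij}^2-b^2|\delta\mathbf1|^2+\frac{b^4}2(\mathbf1^{\mathsf T}\delta\mathbf1)^2\Big].$$

The matrix $P_*^{-1}$ has eigenvalue $\theta$ with multiplicity $n-1$, and eigenvalue $\sigma$ once. By (8), the form in $u$ has determinant $(\theta^2D)^{n-1}\sigma^2\nu$.

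For $n\ge3$, the bracket has the following eigenspaces:

| Eigenspace | Eigenvalue | Multiplicity |
|---|---|---|
| $\delta\mathbf1=0$ | $1-b^2$ | $n(n-3)/2$ |
| $\delta_{ij}=w_i+w_j$ with $\sum_iw_i=0$ | $\sigma$ | $n-1$ |
| $\delta_{ij}$ constant | $\sigma\Sigma$ | $1$ |

The form in $\delta$ thus has determinant $\theta^{n(n-1)}(1-b^2)^{n(n-3)/2}\sigma^n\Sigma$. This expression is also correct for $n=1,2$, by inspection.

We fix the normalization by the integral with $\mathcal F=\log\det P$. That integral equals one, and its quadratic form is the identity. We obtain

$$\mathbb EZ^n\sim\mathcal E\,\big(\theta^{n-1}\sigma\big)^{\frac{n+2}2}\Big[(\theta^2D)^{n-1}\sigma^2\nu\cdot\theta^{n(n-1)}(1-b^2)^{\frac{n(n-3)}2}\sigma^n\Sigma\Big]^{-1/2}.$$

The powers of $\theta$ and $\sigma$ cancel, leaving (15) with $s=n$. ∎
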